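\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Cu}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{maintheorem}{Theorem}

\title{Exact order and optimal domain of the extensive\\
resonant normal form for the Klein-Gordon chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the resonant normal form of Paleari and Penati for a periodic Klein-Gordon chain. A short range normal form of order $r$, uniform in the number of particles, is shown to exist if and only if the coupling $a$ is below a threshold $a_r$, which equals $(r+1)/r^2$ for even $r$. For every $r\le 1/a$ it holds up to energies of order $1/r$, in place of $1/r^2$, and we prove that $1/r$ cannot be improved.
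\end{abstract}

\section{Introduction and statement of the results}

Perturbation theory is useful in the thermodynamic limit only if its estimates do not deteriorate with the number $N$ of particles. Approximate integrals with this property were constructed in \cite{CM,GPP} for the Klein-Gordon chain
\begin{equation}\label{e.H}
H=\frac12\sum_{j\in\ZZ_N}\left[y_j^2+x_j^2+a(x_{j+1}-x_j)^2\right]+\frac14\sum_{j\in\ZZ_N}x_j^4\ ,\qquad a>0\ .
\end{equation}
Paleari and Penati \cite{PP} obtained a normal form. For small $a$, for $r<C_1/a$ and for energy below $C_2/r^2$, they conjugate \eqref{e.H} to
\begin{equation}\label{e.nf}
H_\Omega+Z_0+\dots+Z_r+P^{(r+1)}\ ,\qquad \{H_\Omega,Z_s\}=0\ .
\end{equation}
Here $H_\Omega$ describes identical harmonic oscillators, $Z_s$ has degree $2s+2$, the remainder starts at degree $2r+4$, and all interactions decay exponentially with the distance. As in \cite{PP}, total and specific energy stand for the squared $\ell^2$ and $\ell^\infty$ norms.

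In the present paper we find the sharp form of both restrictions. The following is a simplified version of Theorems~\ref{t.nf}, \ref{t.order} and \ref{t.radius}.

\begin{maintheorem}
There are thresholds $a_r$, with $a_1=\infty$, $a_r=(r+1)/r^2$ for even $r$, and $a_r=(r+1)/r^2+O(r^{-3})$ for odd $r$, such that:
\begin{enumerate}
\item a short range normal form \eqref{e.nf}, uniform in $N$, exists if and only if $a<a_r$;
\item for every $r\le1/a$ it holds for (total or specific) energy less than $C/r$;
\item for large $r$ and most $a\le1/r$, no normalizing transformation has a larger domain in specific energy, up to the value of $C$.
\end{enumerate}
\end{maintheorem}

The closest work on the first point is by Huveneers and Lukkarinen \cite{HL}. They identified the resonances which change the number of phonons, hence the thresholds. Below the thresholds they constructed the normal form, on a domain which may shrink as $N$ grows. Here the domain is uniform and explicit, and we prove the converse. The converse does not follow from the presence of a resonance: as in the criterion of Zakharov and Schulman \cite{ZS}, the coefficient of the resonant term must be nonzero. That coefficient is a sum over trees with both signs, and similar sums do vanish in the $\phi^4$ theory \cite{BZ,LRT}.

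On the second point, a number of steps proportional to the inverse of the total energy is classical for weakly coupled oscillators \cite{BGG,BG}; see \cite{PPP} for the present model in $\ell^2$. For quantum spin systems there are analogous results with extensive estimates \cite{ADHH,Gal}. These works require $ar$ to be small, whereas we keep the scaling $1/r$ up to the first resonance.

The third point is a factorial lower bound for the normal form of the specific Hamiltonian \eqref{e.H}. We know of no earlier bound of this kind. Its proof borrows from field theory the use of complex classical solutions, and of the equation linearized around them, as generating functions of trees \cite{Br,BZ,LRT}.

Section~\ref{s.ext} introduces the norms and Section~\ref{s.res} contains the complete statements. The three Theorems are proved in Sections~\ref{s.nf}, \ref{s.order} and \ref{s.radius}. Three technical proofs are collected in the Appendix.

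\section{Extensive polynomials: cyclic symmetry and interaction range}\label{s.ext}

Let $A$ be the circulant matrix with symbol $\omega(k)^2$, where
\[
\omega(k)=\sqrt{1+4a\sin^2(k/2)}\ ,\qquad M:=\omega(\pi)=\sqrt{1+4a}\ ,\qquad \Omega:=\sqrt{1+2a}\ .
\]
We use the linear normalization of \cite{GPP,PP} in complex form. The variables are $z=(\xi,\eta)$, with $\xi,\eta=(A^{1/4}x\pm iA^{-1/4}y)/\sqrt2$, so that $\{\xi_j,\eta_j\}=-i$. Then $H=H_0+H_1$, with
\[
H_0=\eta\cdot A^{1/2}\xi\ ,\qquad H_1=\frac1{16}\sum_j\bigl(A^{-1/4}(\xi+\eta)\bigr)_j^4\ .
\]
The number of phonons is $I=\xi\cdot\eta$, and we put $H_\Omega=\Omega I$, $Z_0=H_0-H_\Omega$ (the value of $\Omega$ is immaterial in \eqref{e.nf}). The \emph{charge} of a monomial is its degree in $\xi$ minus its degree in $\eta$. A polynomial commutes with $I$ exactly when all its monomials have zero charge.

We write $|z|_p=\max(|\xi|_{\ell^p},|\eta|_{\ell^p})$ and $B_R=\{z\in\CC^{2N}:|z|_\infty<R\}$. Unless otherwise stated, $c$ and $C$ are positive absolute constants, which may change from line to line.

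A polynomial is \emph{cyclically symmetric} if it is invariant under the translations of $\ZZ_N$. For a monomial $P$, let $\ell(P)$ be the number of bonds of a shortest arc containing its sites. For $F=\sum F_PP$ and $\lambda\ge0$ we set
\[
\norm F_\lambda=\frac1N\sum_P|F_P|\,e^{\lambda\ell(P)}\ .
\]
Similar norms are used in \cite{ADHH}. In the language of \cite{PP}, a cyclically symmetric $F$ has a seed of class $\mathcal D(\norm F_\lambda,\lambda)$. With this norm a Poisson bracket causes no loss in $\lambda$.

\begin{lemma}\label{l.norm}
Let $F,G$ be cyclically symmetric and homogeneous of degrees $m,m'\ge2$, and let $X_F$ be the Hamiltonian vector field of $F$. Then, for $1\le p\le\infty$,
\begin{gather*}
\norm{\{F,G\}}_\lambda\le mm'\norm F_\lambda\norm G_\lambda\ ,\\
|X_F(z)|_p\le m\norm F_0|z|_\infty^{m-2}|z|_p\ ,\qquad
|F(z)|\le\norm F_0|z|_\infty^{m-2}|z|_2^2\ .
\end{gather*}
\end{lemma}

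\begin{proof}
Let $\deg_jP$ be the degree of $P$ in $\xi_j,\eta_j$. By symmetry, $\sum_P|F_P|e^{\lambda\ell(P)}\deg_jP=m\norm F_\lambda$ for every $j$. The site $j$ contributes to $\{P,P'\}$ a monomial with coefficient at most $\deg_jP\deg_jP'$. Its range is at most $\ell(P)+\ell(P')$, because the two arcs meet at $j$. Summing gives the first bound. For the other two, estimate all factors of each monomial but one (respectively two) by $|z|_\infty$, and sum over its translates.
\end{proof}

\section{Results}\label{s.res}

\subsection{Resonances of the quadratic part}

On the torus $\TT_m=\{k\in(\RR/2\pi\ZZ)^m:\sum k_i=0\}$ consider the divisors
\[
\Delta_\sigma(k)=\sum_{i=1}^m\sigma_i\,\omega(k_i)\ ,\qquad\sigma\in\{\pm1\}^m\ .
\]
Let $\Sigma_r$ be the set of all $\sigma$ of even length $4\le m\le2r+2$ with $\sum\sigma_i\neq0$. We denote by $\Delta$ the divisor with $r$ minus signs followed by $r+2$ plus signs, and put
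\[
\gamma_r(a)=\min_{\TT_{2r+2}}\Delta\ .
\]

\begin{proposition}\label{p.thr}
There is $a_r\in(0,\infty]$ such that $\gamma_r(a)$ has the sign of $a_r-a$. One has $a_1=\infty$,
\[
a_r=\frac{r+1}{r^2}\quad(r\text{ even})\ ,\qquad
\frac{r+1}{r^2}\le a_r\le\frac{r+1}{r^2-\pi^2/4}\quad(r\ge3\text{ odd})\ .
\]
Moreover $r+2-rM\le\gamma_r\le2$, and $|\Delta_\sigma|\ge\gamma_r$ for all $\sigma\in\Sigma_r$.
\end{proposition}

The proof is in Appendix~\ref{a.thr}.

\subsection{Normal Form Theorem and its optimality}

\begin{definition}
A \emph{normalizing map of order $r$ and radius $R$} is a holomorphic canonical map $T:B_R\to B_{2R}$ with $T(z)=z+O(|z|^2)$ and $\{H\circ T,I\}=O(|z|^{2r+3})$. We denote by $\rho_r(a,N)$ the supremum of $R^2$ over such maps (zero if there are none), and set $\rho_r(a)=\inf_N\rho_r(a,N)$.

A family of such maps $T_N$ has \emph{short range} if, for some $\lambda>0$, the Taylor polynomials of degree $2r+2$ of $I\circ T_N^{-1}$ are bounded in $\norm\cdot_\lambda$ uniformly in $N$.
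\end{definition}

Lie transforms whose generating polynomials have bounded norms, as in \cite{PP} and below, have short range by Lemma~\ref{l.norm}.

\begin{theorem}\label{t.nf}
There are absolute constants $c_0,c_1,c_2>0$ with the following property. Let $r\ge1$, $a<a_r$ and\footnote{The condition $a\le1$ is automatic for $r\ge2$. For $r=1$ and $a>1$ the same proof applies, with a radius depending on $a$ only.} $a\le1$, and set
\[
R^2=\frac{c_1}r\,\gamma_r(a)^{c_2/r}\ .
\]
Then there is $\lambda=\lambda(a,r)>0$ such that, for every $N$, there is a real normalizing map $T$ of order $r$ and radius $R$. It is the Lie transform generated by cyclically symmetric polynomials $\chi_1,\dots,\chi_r$. One has $H\circ T=H_0+\sum_{s\ge1}K_s$, with $K_s$ cyclically symmetric and homogeneous of degree $2s+2$. This is \eqref{e.nf}, with $Z_s=K_s$ for $1\le s\le r$. Moreover:
\begin{enumerate}
\item[(i)] $\norm{\chi_s}_\lambda\le R^{-2s}$ and $\norm{K_s}_\lambda\le R^{-2s}$;
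\item[(ii)] $|T^{\pm1}(z)-z|_p\le(|z|_\infty/R)^2|z|_p$ on $B_R$, for $1\le p\le\infty$;
\item[(iii)] $|P^{(r+1)}(z)|\le2(|z|_\infty/R)^{2r+2}|z|_2^2$ on $B_{R/2}$;
\item[(iv)] if $ar<c_0$, one can take $e^\lambda=c_0/(ar)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.order}
Let $r\ge2$. If $a>a_r$, then $\rho_r(a,N)\to0$ as $N\to\infty$. If $a\ge a_r$, there is no short range family of normalizing maps of order $r$ along any sequence $N\to\infty$.
\end{theorem}

\begin{theorem}\label{t.radius}
There are absolute constants $r_0,c,C$ such that, for $r\ge r_0$ and $\Lambda\ge1$, the set
\[
\{a\in(0,1/r]:\ \rho_r(a)>\Lambda/r\}
\]
has outer measure at most $C\Lambda^{-c}/r$.
\end{theorem}

\subsection{Some remarks}

If $a\le1/r$, then $\gamma_r\ge r+2-\sqrt{r^2+4r}\ge2/(r+2)$, so $R^2\ge c/r$. Hence, for large $r$,
\[
\frac cr\le\inf_{0<a\le1/r}\rho_r(a)\le\frac Cr\ .
\]
In particular one can take $C_1=1$ in the theorem of \cite{PP}. No larger constant is possible, since $ra_r\to1$.

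For $|z|_\infty^2\le E$, with $a$ and $E$ small, choose $r=\lfloor\min(1/a,c/E)\rfloor$ in (iii). The remainder is then at most $2e^{-c/(a+E)}|z|_2^2$, whereas the condition $E<C_2/r^2$ leads to $\sqrt E$ in place of $E$. The balance (iv) between order and decay rate is also present in \cite{PP}, through the factor $e^{-\sigma_1}$ in the constant $\mu_*$.

Theorems~\ref{t.order} and \ref{t.radius} assume nothing on the symmetry of $T$ or on the way it is constructed. They have three limitations. They do not concern maps which are controlled in $\ell^2$ only. At the single value $a=a_r$ they exclude only short range families. Finally, we do not know whether the exceptional set in Theorem~\ref{t.radius} is needed when $ar$ is bounded away from zero.

\section{Proof of Theorem \ref{t.nf}}\label{s.nf}

\subsection{The homological equation}

A function on $\TT_m$ has a Fourier series $g=\sum g_ne^{in\cdot k}$, with $n\in\ZZ^m/\ZZ(1,\dots,1)$. We use the algebra norm $|g|_\lambda=\sum|g_n|e^{\lambda(\max n_i-\min n_i)}$, and put
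\[
\Gamma_s=\max\Bigl(1,\max_{\sigma\in\Sigma_s}|1/\Delta_\sigma|_\lambda\Bigr)\ ,\qquad
h=\sup_N\max\bigl(1,\norm{H_0}_\lambda,\norm{H_1}_\lambda\bigr)\ .
\]
The sequence $\Gamma_s$ is nondecreasing and independent of $N$.

Write $z^+=\xi$, $z^-=\eta$ and $P_{\sigma,j}=\sum_{l\in\ZZ_N}\prod_iz^{\sigma_i}_{j_i+l}$. Every cyclically symmetric polynomial is a combination of such sums, with norms adding up. Set $g*P_{\sigma,j}=\sum g_nP_{\sigma,j+n}$. Since $\{H_0,z^\pm\}=\pm iA^{1/2}z^\pm$,
\[
\{H_0,g*P_{\sigma,j}\}=i(\Delta_\sigma g)*P_{\sigma,j}\ ,\qquad
\norm{g*P_{\sigma,j}}_\lambda\le|g|_\lambda\norm{P_{\sigma,j}}_\lambda\ .
\]
Consider the cyclically symmetric polynomials of degree $2s+2$ with no monomial of zero charge. Taking $g=1/(i\Delta_\sigma)$, we see that $\{H_0,\cdot\}$ maps this space onto itself. So it is invertible there, and the inverse has norm at most $\Gamma_s$.

\begin{lemma}\label{l.div}
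There are absolute constants $0<c_0\le1/4$ and $c_2>0$ such that:
\begin{enumerate}
\item[(a)] if $a\in\CC$ and $|a|re^\lambda\le c_0$, then $\Gamma_r=1$ and $h\le2$;
\item[(b)] if $0<a<a_r$, $a\le1$ and $\lambda>0$ is small enough, depending on $a$ and $r$, then $h\le C$ and $\Gamma_1\cdots\Gamma_r\le C^r\gamma_r^{-c_2}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a.div}.

\subsection{Formal algorithm and estimates}

We use the Lie transform as in \cite{Gio,PP}. Let $\chi(t)=\sum_{s=1}^rt^{s-1}\chi_s$, with $\chi_s$ of degree $2s+2$, and put $\chi_s=0$ for $s>r$. Let $T_t$ carry the solutions of $\dot z=-X_{\chi(t)}(z)$ from time $t$ back to time $0$, and let $T=T_1$. Then $\partial_t(F\circ T_t)=\{F\circ T_t,\chi(t)\}$, that is
\begin{equation}\label{e.E}
F\circ T_t=\sum_{s\ge0}t^sE_sF\ ,\qquad E_0F=F\ ,\qquad sE_sF=\sum_{j=1}^s\{E_{s-j}F,\chi_j\}\ .
\end{equation}
Write $(H_0+tH_1)\circ T_t=H_0+\sum t^sK_s$ and $U_s=E_{s-1}H_1$. Differentiation in $t$ gives
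\[
sK_s-\{H_0,\chi_s\}=\Psi_s:=U_s+\sum_{j=1}^{s-1}\{K_{s-j},\chi_j\}\ ,\qquad
(s-1)U_s=\sum_{j=1}^{s-1}\{U_{s-j},\chi_j\}\ .
\]
For $s\le r$ we let $sK_s$ be the part of $\Psi_s$ of zero charge, and solve for $\chi_s$ as above. By uniqueness $\chi_s$ is real when $a>0$.

\paragraph{The generating sequence.}
Let $v_s=\max(\norm{U_s}_\lambda,\norm{\Psi_s}_\lambda)$. Then $\norm{K_s}_\lambda\le v_s/s$ and $\norm{\chi_s}_\lambda\le\Gamma_sv_s$. Since $(2j+2)(2s-2j+2)\le16j(s-j)$, Lemma~\ref{l.norm} gives
\[
v_1\le h\ ,\qquad v_s\le32\sum_{j=1}^{s-1}j\,\Gamma_jv_jv_{s-j}\ .
\]
Now $\sum_{j=1}^{s-1}j!\,(s-1-j)!\le2(s-1)!$, and the $\Gamma_j$ are nondecreasing. So induction yields
\[
v_s\le64^{s-1}(s-1)!\,h^s\,\Gamma_1\cdots\Gamma_{s-1}\ .
\]
The geometric means of the $\Gamma_j$ are also nondecreasing, hence
\begin{equation}\label{e.chi}
(2s+2)\norm{\chi_s}_\lambda\le D^s\ ,\qquad D:=64\,h\,r\,(\Gamma_1\cdots\Gamma_r)^{1/r}\ .
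\end{equation}

\paragraph{The transformation and the remainder.}
Let $R^2\le1/(16hD)$. By Lemma~\ref{l.div} this holds for the radius in the Theorem, also in case (iv), if $c_1$ is small.

Let $z\in B_R$, $|z'|_\infty\le2|z|_\infty$ and $0\le t\le1$. By Lemma~\ref{l.norm} and \eqref{e.chi},
\[
|X_{\chi(t)}(z')|_p\le\tfrac13(|z|_\infty/R)^2|z'|_p\ .
\]
Gronwall's lemma shows that $T^{\pm1}$ map $B_R$ into $B_{2R}$ and satisfy (ii).

If $F$ has degree at most $4$, then \eqref{e.E} and \eqref{e.chi} give $\norm{E_sF}_\lambda\le4\sum_{j=1}^sD^j\norm{E_{s-j}F}_\lambda$. Therefore $\norm{E_sF}_\lambda\le(5D)^s\norm F_\lambda$ for all $s$. Since $K_s=E_sH_0+E_{s-1}H_1$, we get (i) and the convergence of the series on $B_R$. Then (iii) follows from Lemma~\ref{l.norm}. \qed

\medskip
For complex $a$ with $|a|r\le c_0$, the same construction gives a normalizing map with $R^2=c/r$ which is holomorphic in $a$. This will be used in Section~\ref{s.radius}.

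\section{Proof of Theorem \ref{t.order}}\label{s.order}

\subsection{Normalizing maps and amplitudes}

Let $T$ be any normalizing map of order $r$ and radius $R$. By Cauchy's estimates, $T^{-1}$ is defined on $B_{cR}$. There the field $X_{I\circ T^{-1}}=(DT\,X_I)\circ T^{-1}$ is bounded by $CR$.

Let $\I$ be the even part of the Taylor polynomial of degree $2r+2$ of $I\circ T^{-1}$, averaged over translations. As $H$ is even and cyclically symmetric, $\{H,\I\}=O(|z|^{2r+3})$. Moreover
\begin{equation}\label{e.Y}
X_\I=X_I+Y_1+\dots+Y_r\ ,\qquad \sup_{B_1}|Y_s|_\infty\le(C/R^2)^s\ ,
\end{equation}
with $Y_s$ homogeneous of degree $2s+1$. By polarization, the associated symmetric multilinear map $\tilde Y_s$ obeys the same bound, with a larger $C$.

We test $\I$ on superpositions of waves. Take $k_i\in2\pi\ZZ/N$, signs $\sigma_i$, frequencies $\nu_i=\sigma_i\omega(k_i)$ and formal variables $\alpha_i$. Fix a multi-index $\bar\mu$ with $|\bar\mu|=2r+1$ and $\bar\mu\cdot\sigma=1$. We compute modulo the monomials which do not divide $\alpha^{\bar\mu}$. The series
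\[
x_j(t)=\sum_{|\mu|\text{ odd}}b_\mu\alpha^\mu e^{i\mu\cdot(kj-\nu t)}\ ,\qquad b_\mu=1\text{ for }|\mu|=1\ ,
\]
solves $\ddot x+Ax+x^3=0$ if, for $|\mu|\ge3$,
\begin{equation}\label{e.tree}
d_\mu b_\mu=\sum_{\mu_1+\mu_2+\mu_3=\mu}b_{\mu_1}b_{\mu_2}b_{\mu_3}\ ,\qquad
d_\mu:=(\mu\cdot\nu)^2-\omega(\mu\cdot k)^2\ .
\end{equation}
The \emph{amplitude} $\A$ is the right hand side of this recursion for $\mu=\bar\mu$.

Let $e_\mu$ be the point of phase space with $x_j=e^{ij\mu\cdot k}$ and $y_j=-i(\mu\cdot\nu)x_j$. Denoting by $x_0(\cdot)$ the position at the site $0$, define
\[
G_s=\sum_{\mu_1+\dots+\mu_{2s+1}=\bar\mu}b_{\mu_1}\cdots b_{\mu_{2s+1}}\;x_0\bigl(\tilde Y_s(e_{\mu_1},\dots,e_{\mu_{2s+1}})\bigr)\ .
\]

\begin{lemma}\label{l.id}
Put $\bar\omega=\omega(\bar\mu\cdot k)$ and $\bar\nu=\bar\mu\cdot\nu$. If no divisor in \eqref{e.tree} vanishes, then
\[
i\A=\bar\omega\,(\bar\nu+\bar\omega)\sum_{s=1}^rG_s\ .
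\]
\end{lemma}

\begin{proof}
The fields $X_\I$ and $X_H$ commute up to degree $2r+1$. So $X_\I$, evaluated on the formal solution, solves the linearized equation. By cyclic symmetry its $x_j$ component has the form $\sum b'_\mu\alpha^\mu e^{i\mu\cdot(kj-\nu t)}$, and therefore $d_\mu b'_\mu=3\sum b_{\mu_1}b_{\mu_2}b'_{\mu_3}$.

The $x$ component of $X_I$ is $A^{-1/2}y$, so $b'_\mu=-i\mu\cdot\sigma$ for $|\mu|=1$. The sequence $-i(\mu\cdot\sigma)b_\mu$ satisfies the same recursion with the same initial values. Hence $b'_{\bar\mu}=-ib_{\bar\mu}$. On the other hand, \eqref{e.Y} gives $b'_{\bar\mu}=-i(\bar\nu/\bar\omega)b_{\bar\mu}+\sum G_s$. It remains to insert $b_{\bar\mu}=\A/(\bar\nu^2-\bar\omega^2)$.
\end{proof}

\subsection{The amplitude does not vanish}

Let $m=2r+2\ge6$ and $k\in\TT_m$, with the signs of $\Delta$. We use the first $m-1$ waves and $\bar\mu=(1,\dots,1)$. Then $\bar\omega=\omega(k_m)$ and $\bar\nu+\bar\omega=\Delta(k)$.

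Putting $w=e^{ik}$, we complexify the dispersion relation and the resonant set:
\begin{gather*}
\Cu=\{(\nu,w)\in\CC\times\CC^*:\ \nu^2=\Omega^2-a(w+w^{-1})\}\ ,\\
V=\Bigl\{(\nu_i,w_i)_{i\le m}\in\Cu^m:\ \sum\nu_i=0,\ \prod w_i=1\Bigr\}\ .
\end{gather*}
The curve $\Cu$ is smooth and irreducible, because $\Omega^2-a(w+w^{-1})$ has simple zeros.

\begin{lemma}\label{l.irr}
For $a>0$ and even $m\ge6$, the variety $V$ is irreducible, of dimension $m-2$.
\end{lemma}

The proof is in Appendix~\ref{a.irr}. Let $\mathcal D$ be the product of the $d_\mu$ with $3\le|\mu|\le m-3$. When \eqref{e.tree} is iterated, each of them occurs at most once in each term of $\A$ or of $G_s$. So $\Phi=\mathcal D\A$ is a regular function on $\Cu^m$.

\begin{lemma}\label{l.pos}
$\Phi$ does not vanish identically on $V$.
\end{lemma}

\begin{proof}
For $\vartheta\ge0$, take the first $m-1$ points equal to $(\nu,-e^\vartheta)$, with $\nu^2=\Omega^2+2a\cosh\vartheta$. Then $d_\mu=f(|\mu|)$, where
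\[
f(p)=p^2\nu^2-\Omega^2-2a\cosh(p\vartheta)\ .
\]
The value $f(m-1)$ is positive at $\vartheta=0$ and negative for large $\vartheta$. Choose $\vartheta>0$ with $f(m-1)=0$. Adding the point $(-(m-1)\nu,-e^{-(m-1)\vartheta})$, we obtain an element of $V$.

The function $f$ is strictly concave in $p^2$, and it vanishes at $p=1$ and $p=m-1$. So all the factors of $\mathcal D$ are positive, and \eqref{e.tree} gives $\A>0$.
\end{proof}

The same points, with $\vartheta=0$, show that no $d_\mu$ with $|\mu|\ge3$ vanishes identically on $\Cu^{m-1}$. Hence all of them are nonzero on an open dense subset of $\TT_m$.

\paragraph{Conclusion of the proof.}
Here constants may depend on everything but $N$. Set $G^{(N)}=\mathcal D\sum G_s$. By Lemma~\ref{l.id},
\begin{equation}\label{e.div}
i\Phi=\omega(k_m)\,\Delta\,G^{(N)}
\end{equation}
at the points of that open dense set whose coordinates lie in $2\pi\ZZ/N$.

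Let $a>a_r$, and suppose that there are normalizing maps with a fixed radius along a sequence $N\to\infty$. By \eqref{e.Y}, the $G^{(N)}$ are uniformly bounded. By density, $|\Phi|\le C|\Delta|$ on $\TT_m$. So the real zeros of $\Delta$ lie in $V\cap\{\Phi=0\}$, which has complex dimension at most $m-3$ by the last two Lemmas. They therefore form an analytic set of codimension at least two in $\TT_m$, and such a set cannot disconnect the torus. But $\Delta$ takes the values $\gamma_r<0$ and $\Delta(0)=2$, a contradiction.

Now let $a\ge a_r$, and suppose that there is a short range family. The components of $Y_s$ at the site $0$ are derivatives of $\I$ with respect to $\xi_0$ and $\eta_0$. A monomial $P$ of $\I$ which contributes to them has all its sites in $[-\ell(P),\ell(P)]$. Hence the $G^{(N)}$ extend to uniformly bounded holomorphic functions on a fixed complex neighbourhood of $\TT_m$.

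By Montel's theorem and density, \eqref{e.div} holds on that neighbourhood with a holomorphic limit in place of $G^{(N)}$. Since $\Delta$ has a real zero, $\Phi$ vanishes on a nonempty open subset of $V$. This contradicts the last two Lemmas. \qed

\section{Proof of Theorem \ref{t.radius}}\label{s.radius}

We now need a lower bound for an amplitude. We choose a one parameter family of complex resonances, and estimate the amplitude at a point where all terms have the same sign. A nearly sharp upper bound then allows us to carry this information to real resonances.

\subsection{A family of amplitudes}

Since $\rho_r\le\rho_{r-1}$, we may assume that $r=n$ is even and large. Take the three waves
\[
(\nu_i,k_i)=(1,0),\ (-M,\pi),\ (\varpi,k)\ ,\qquad\varpi=\omega(k)\ ,
\]
and $\bar\mu=(n,n,1)$. Set $\eps=M-1$ and $\tau=n\eps/2$, so that $\bar\omega=\varpi$ and $\bar\nu+\bar\omega=2(\varpi-\tau)$.

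A multi-index $\mu\le\bar\mu$ with $|\mu|$ odd is determined by its first two entries $(p,q)$, which we call its \emph{label}. It contains the third wave when $p+q$ is even. With $\nu=p-q-q\eps$, the divisors are
\[
d_{pq}=\begin{cases}
(\nu-1)(\nu+1)&p\text{ odd},\ q\text{ even},\\
(\nu-M)(\nu+M)&p\text{ even},\ q\text{ odd},\\
\nu(\nu+2\varpi)&p,q\text{ even},\\
(\nu+\varpi)^2+\varpi^2-1-M^2&p,q\text{ odd}.
\end{cases}
\]
We regard them as functions of two independent complex variables $\tau,\varpi$.

If $|p-q|\le1$ and one of $p,q$ is an even number $l$, then one factor of $d_{pq}$ equals $-l\eps$. In that case we call the other factor $\hat d_{pq}$; in all other cases $\hat d_{pq}=d_{pq}$. For $p+q$ odd, $\hat d_{pq}$ is thus a product of one or two factors
\begin{equation}\label{e.fac}
2j-q'\eps\ ,\qquad j\in\ZZ\setminus\{0\}\ ,\quad|q'-q|\le1\ ,\quad0\le q'\le n\ .
\end{equation}
Let $Q$ be the product of the $\hat d_{pq}$ over the labels with $p+q\ge2$, $|p-q|\le6$ and $(p,q)\ne(n,n)$.

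\begin{lemma}\label{l.crude}
Let $1\le s\le n$. The functions $\eps^{n-s}Q\,b_{\mu_1}\cdots b_{\mu_{2s+1}}$ with $\sum\mu_i=\bar\mu$ are holomorphic for $|\tau|,|\varpi|\le5/4$. The sum of their moduli is at most $C^n$.
\end{lemma}

\begin{proof}
Iterating \eqref{e.tree} produces in all at most $C^n$ terms, indexed by planar ternary forests with three kinds of leaves. Each forest has $n-s$ inner vertices, and each of these carries a factor $1/d_{pq}$.

We have $|q\eps|\le5/2$. So $|\hat d_{pq}|\ge c$ if $|p-q|>6$. By \eqref{e.fac}, the same is true if $p+q$ is odd and $q\le n/2$. Any other label has $q>n/2$ or contains the third wave. It therefore occurs at most once in a forest, and its $\hat d_{pq}$ is cancelled by $Q$. Finally, $Q$ has $O(n)$ factors, all bounded.
\end{proof}

In particular $F(\tau,\varpi):=\eps^{n-1}Q\A$ is holomorphic and $|F|\le C^n$. The main estimate is the following.

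\begin{proposition}\label{p.low}
Let $J=[1,1+2/n]$. Then $\max_{\tau\in J}|F(\tau,\tau)|\ge c^n$.
\end{proposition}

\subsection{Proof of Proposition \ref{p.low}}

Set $\varpi=\tau$ and $\delta=n^{-\theta}$, where $\theta\in(0,1/5)$ is a small absolute constant, fixed in the proof of Lemma~\ref{l.up}.

\paragraph{The divisors.}
Let $|\tau|\le1-\delta$ and $\zeta=q/n$. If $p=q$ is even, then $\hat d_{pq}=2\tau(1-\zeta)$. In all other cases
\begin{equation}\label{e.dlow}
|\hat d_{pq}|\ge c\,\bigl(\delta+\zeta(1-\zeta)\bigr)^2\ .
\end{equation}
For $p+q$ odd this follows from \eqref{e.fac}. Let $p-q=2j$. For even $q$ it follows from $d_{pq}=4(j-\zeta\tau)(j+(1-\zeta)\tau)$. For odd $q$, with $\zeta'=1-2\zeta$, we have
\[
d_{pq}=(2j+\zeta'\tau)^2+\tau^2-2+O(1/n)\ .
\]
If $|j|\ge2$, this quadratic polynomial has modulus at least $6$. If $|j|\le1$, both its roots have modulus $\sqrt{2/(1+\zeta'^2)}\ge1+c\zeta(1-\zeta)$. Since $1/n\ll\delta^2$, \eqref{e.dlow} follows.

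Multiplying these bounds and using $n!\ge(n/e)^n$, we get
\begin{equation}\label{e.Q}
|Q|\ge c^n\qquad\text{for }|\tau|=1-\delta\ .
\end{equation}

\paragraph{Generating functions.}
Let $\X$ and $\B$ be the parts of odd and of even degree of
\[
\sum_{(p,q)\ne(n,n)}(4\eps/3)^{\lfloor(p+q)/2\rfloor}\,b_{pq}\,\alpha^p\beta^q\ .
\]
Let $\M$ multiply $\alpha^p\beta^q$, $p+q\ge2$, by $\eps/d_{pq}$, except that $\M(\alpha^n\beta^n)=0$. Then \eqref{e.tree} becomes
\[
\X=\alpha+\beta+\tfrac43\M(\X^3)\ ,\qquad\B=1+4\M(\X^2\B)\ .
\]
Denoting coefficients by square brackets, we have
\begin{equation}\label{e.Theta}
F(\tau,\tau)=3(3/4)^{n-1}\eps\,Q\,\Theta(\tau)\ ,\qquad\Theta:=\eps^{-1}[\X^2\B]_{nn}\ .
\end{equation}

On series of odd degree, $\M$ has a limit $\M_0$ as $\eps\to0$. Its multiplier is $(q-p)/(2l)$ for $|p-q|=1$, and zero otherwise. For $|p-q|=1$ the two multipliers differ in modulus by $q'|\eps|/(2l|\hat d_{pq}|)$, and $q'\le2l$. So, by \eqref{e.dlow}, on these series
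\begin{equation}\label{e.MM}
\text{the multipliers of $\M-\M_0$ are at most }C/(n\delta^2)\ .
\end{equation}

The limit equation $\X_0=\alpha+\beta+\frac43\M_0(\X_0^3)$ can be solved explicitly. Put $u=\alpha\beta$ and $\X_0=\alpha f(u)+\beta g(u)$. The operator
\[
\mathcal L\phi=\phi'(u)+\frac{\phi(u)-\phi(-u)}{2u}
\]
maps $u^j$ to $2\lceil j/2\rceil u^{j-1}$. So the equation reads $\mathcal Lf=-2f^2g$, $\mathcal Lg=2fg^2$, with $f(0)=g(0)=1$. Its solution is
\[
f=\frac1{1+u}\ ,\qquad g=\frac1{1-u}\ .
\]

\begin{lemma}\label{l.zero}
$\Theta$ is holomorphic for $|\tau|\le1-\delta$, and $\Theta(0)\le-4n$.
\end{lemma}

\begin{proof}
By \eqref{e.dlow} only $\tau=0$ can be singular. Near it, $\X$ is holomorphic and $\X=\X_0+O(\eps)$, with $n$ fixed. Let $\Pi$ be the projection on the even powers of $u$, and put $S=u^2/(1-u^2)^2$.

We first compute $\Pi\X^2$. The series $\X$ represents a solution of $\ddot x+Ax+\frac43\eps x^3=0$ with spatial period two. Here $A\X=\X+(M^2-1)v$, where $v$ is the part of $\X$ odd in $\beta$. The energy is constant, while $u^q$ oscillates with frequency $q\eps$. Hence
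\[
\Pi\bigl(\dot\X^2+\X A\X+\tfrac23\eps\X^4\bigr)=0\ .
\]
We also have $\frac12\partial_t^2(\X^2)=\dot\X^2-\X A\X-\frac43\eps\X^4$, and $\partial_t^2\Pi=O(\eps^2)$. Therefore $\Pi(\X A\X+\eps\X^4)=O(\eps^2)$. At $\eps=0$ one has $v=(\beta-\alpha u)/(1-u^2)$, so $\Pi v^2=-2S$; also $\Pi\X_0^4=6S$. Thus
\[
\Pi\X^2=-\eps\,\Pi(2v^2+\X^4)+O(\eps^2)=-2\eps S+O(\eps^2)\ .
\]

Write $\B=\B_0+\eps\B_1$ with $\B_0=\Pi\B$, and let $d^{-1}$ denote division by $d_{pq}$. Put
\[
\mathcal E:=\eps^{-1}\Pi(\X^2\B)=\eps^{-1}(\Pi\X^2)\B_0+\Pi(\X^2\B_1)\ .
\]
Then $\Theta=[\mathcal E]_{nn}$, and the equation for $\B$ splits into
\[
\B_1=4d^{-1}(1-\Pi)(\X^2\B)\ ,\qquad q(n-q)[\B_0]_{qq}=-4[\mathcal E]_{qq}\quad(0<q<n)\ .
\]
By induction on the degree, $\B_0$, $\B_1$ and $\mathcal E$ are holomorphic at $\eps=0$.

At $\eps=0$ we have $d_{pq}=(p-q)^2$ for even $p,q$, and $d_{pq}=(p-q)^2-2$ for odd $p,q$. Moreover
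\[
\X_0^2=\frac{2u}{1-u^2}+\frac{(\alpha^2+\beta^2)(1+u^2)}{(1-u^2)^2}+\frac{2u(\beta^2-\alpha^2)}{(1-u^2)^2}\ ,
\]
and the divisors of these three terms are $-2$, $4$ and $2$. It follows that
\[
\Pi(\X_0^2\,d^{-1}\X_0^2)=-2S+\bigl(\tfrac12S+2S^2\bigr)-4S^2\ ,\qquad\mathcal E=-8(S+S^2)\B_0\ .
\]
The coefficients of $S$ are nonnegative and $[\B_0]_{00}=1$. So all the coefficients of $\B_0$ are nonnegative, and $\Theta(0)\le-8[S]_{nn}=-4n$.
\end{proof}

\begin{lemma}\label{l.up}
If $\theta$ is small enough, $|\Theta|\le e^{Cn\delta}$ on the circle $|\tau|=1-\delta$.
\end{lemma}

\begin{proof}
We use the algebra norm $\norm W=\sum|[W]_{pq}|(1-\delta)^{(p+q)/2}$, for which $\norm{\X_0}\le2/\delta$.

\emph{The linearized limit equation.} On series of odd degree let $\mathcal KW=4\M_0(\X_0^2W)$. We claim that
\begin{equation}\label{e.K}
\norm{(1-\mathcal K)^{-1}}\le\delta^{-C}\ ,
\end{equation}
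with $C$ independent of $\theta$. Since $\mathcal K$ never lowers an exponent, it is enough to prove this for untruncated series. We have $(1-\mathcal K)^{-1}W=W+\alpha\phi(u)+\beta\psi(u)$, where $\phi(0)=\psi(0)=0$ and
\[
\mathcal L\phi=-4fg\phi-2f^2\psi+h_1\ ,\qquad\mathcal L\psi=4fg\psi+2g^2\phi+h_2\ .
\]
The sources satisfy $|h_i|\le C\delta^{-2}\norm W$ for $|u|\le1-\delta$.

In the norm $\sum|\phi_j|10^{-j}$, the operator $\mathcal L^{-1}$ has norm $1/20$, and the coefficients of each equation have total norm less than $7$. So $|\phi|+|\psi|\le C\delta^{-2}\norm W$ for $|u|\le1/10$. Away from the origin the equations form a linear differential system for $\phi(\pm u),\psi(\pm u)$. The function $\tilde\phi=\phi/f$ satisfies, with $\tilde\psi=\psi/g$,
\[
\tilde\phi'=f\tilde\phi-\frac{\tilde\phi(u)-(1+u)g(u)\tilde\phi(-u)}{2u}-2fg(2\tilde\phi+\tilde\psi)+(1+u)h_1\ ,
\]
and $\tilde\psi$ satisfies the symmetric equation. For $|u|\ge1/10$ all coefficients are at most $C/(1-|u|)$. Gronwall's lemma along rays bounds $\phi,\psi$, and then $\phi',\psi'$, by $\delta^{-C}\norm W$ for $|u|\le1-\delta$. The $C^1$ norm on a circle controls the sum of the moduli of the Fourier coefficients, so \eqref{e.K} holds.

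\emph{The series $\X$.} The difference $W=\X-\X_0$ is the fixed point of
\[
W\mapsto\tfrac43(1-\mathcal K)^{-1}\bigl[\M_0(3\X_0W^2+W^3)+(\M-\M_0)\bigl((\X_0+W)^3\bigr)\bigr]\ .
\]
The iterates of $0$ converge to it, degree by degree. If $\norm W\le1$, the image of $W$ has norm at most $\delta^{-C}(\norm W^2+1/n)$, by \eqref{e.MM} and \eqref{e.K}. We fix $\theta$ so small that $2\delta^{-C}\le n^{1/2}$ for large $n$. Then the ball $\norm W\le n^{-1/2}$ is invariant, and so $\norm\X\le3/\delta$.

\emph{The series $\B$.} For even $p=q<n$, the multiplier of $\M$ is $-\frac1{2\tau}\bigl(\frac1q+\frac1{n-q}\bigr)$. All the other multipliers in even degree are at most $C/(n\delta^2)$. Hence the multipliers are at most $\delta^2/72$, except at $O(\delta^{-2})$ labels, where they are at most $C$.

If the exceptional labels are removed, the operator $4\M(\X^2\,\cdot)$ has norm at most $1/2$. In each term of the Neumann series for $\B$, the exceptional labels occur at most once, and in increasing order. Therefore
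\[
\norm\B\le2(1+C\delta^{-2})^{C\delta^{-2}}\le e^{n\delta}\ .
\]
Finally, $|\Theta|\le Cn(1-\delta)^{-n}\norm\X^2\norm\B\le e^{Cn\delta}$.
\end{proof}

\paragraph{Continuation to real resonances.}
By Lemma~\ref{l.zero}, the mean of $\log|\Theta|$ over the circle $|\tau|=1-\delta$ is nonnegative. By Lemma~\ref{l.up}, its mean over the arc $|\arg\tau|\le\delta$ is then at least $-Cn$. Using \eqref{e.Q} and \eqref{e.Theta}, we find a point $\tau_1$ of this arc with $|F(\tau_1,\tau_1)|\ge c^n$.

Consider the Green function of $\CC\setminus J$ with pole at infinity. It is at least $\log n-C$ on $|\tau-1|=1/4$. It is at most $(1-\theta)\log n+C$ at $\tau_1$, since $|\tau_1-1|\le2\delta$. So, in the domain $\{|\tau-1|<1/4\}\setminus J$, the harmonic measure of $J$ seen from $\tau_1$ is at least $\theta/2$. Since $|F|\le C^n$ on that domain, the two constants theorem gives Proposition~\ref{p.low}. \qed

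\subsection{Conclusion of the proof}

Choose $\tau_*\in J$ with $|F(\tau_*,\tau_*)|\ge c^n$. For the corresponding coupling one has $1\le\tau_*\le M$, so $\tau_*=\omega(k)$ for a real $k$. Moving $\tau_*$ slightly, we may assume that $Q(\tau_*,\tau_*)\ne0$ and that $k\in2\pi\ZZ/N$ for some even $N$.

We fix $k$ and $N$, and let $\tau$ vary in the disc $|\tau|\le5/4$, with $a=(M^2-1)/4$ and $\varpi=\omega(k)$. Then $|a|\le2/n$. The divisors vanish for finitely many $\tau$ only.

Let $s_0=\lfloor c_0n/2\rfloor$. Section~\ref{s.nf} provides a normalizing map $T'$ of order $s_0$, holomorphic in $a$, with $R^2=c/n$. We use it to define $G_s$ for $s\le s_0$, and put
\[
\Xi(\tau)=iF(\tau,\varpi)-2\varpi(\varpi-\tau)\sum_{s\le s_0}\eps^{n-1}QG_s\ .
\]
We have $|e_\mu|_\infty\le C|\mu|$ and $\prod|\mu_i|\le C^n$. So Lemma~\ref{l.crude} and \eqref{e.Y} give, for any normalizing map of radius $R$,
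\begin{equation}\label{e.Gs}
|\eps^{n-1}QG_s|\le C^n(nR^2)^{-s}\ .
\end{equation}
Thus $\Xi$ is holomorphic, $|\Xi|\le C^n$, and $|\Xi(\tau_*)|\ge c^n$.

Suppose now that $0<a\le1/n$, so that $\tau\in(0,1]$, and that $\rho_n(a)>\Lambda/n$. Let $T$ be a normalizing map of order $n$ with $R^2>\Lambda/n$. We claim that $T$ and $T'$ give the same $Y_s$ for $s\le s_0$.

Write $T^{-1}\circ T'$ formally as a composition of time-one flows of homogeneous Hamiltonians $\varphi_3,\varphi_4,\dots$ of degrees $3,4,\dots$ Let $d\le2s_0+2$, and assume that those of degree less than $d$ commute with $I$. Comparing the terms of degree $d$ in $H\circ T$ and $H\circ T'$ gives $\{H_0,\{I,\varphi_d\}\}=0$. All frequencies lie in $[1,M]$ and $d(M-1)<1$. So $\{H_0,\cdot\}$ is injective on polynomials of degree $d$ and nonzero charge, and $\{I,\varphi_d\}=0$. Hence $I\circ T^{-1}$ and $I\circ T'^{-1}$ agree up to degree $2s_0+2$, as claimed.

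By Lemma~\ref{l.id} and \eqref{e.Gs}, apart from finitely many values of $\tau$,
\begin{equation}\label{e.small}
|\Xi(\tau)|=\Bigl|2\varpi(\varpi-\tau)\sum_{s>s_0}\eps^{n-1}QG_s\Bigr|\le\bigl(C\Lambda^{-c_0/2}\bigr)^n\ .
\end{equation}

It remains to show that this rarely happens. By Jensen's formula, $\Xi$ has at most $Cn$ zeros in $|\tau|\le6/5$. Let $\mathsf P$ be the monic polynomial with these zeros. The maximum principle gives $|\Xi/\mathsf P|\le C^n$, and then Harnack's inequality gives $|\Xi/\mathsf P|\ge c^n$ on $[0,1]$. By Cartan's lemma \cite[Ch.~I]{Lev}, for a monic polynomial of degree $d\ge1$ the set $\{\tau\in\RR:|\mathsf P(\tau)|\le\varrho^d\}$ has measure at most $4e\varrho$.

So \eqref{e.small} holds on a subset of $[0,1]$ of measure at most $C\Lambda^{-c}$. Since $da/d\tau\le2/n$, the Theorem follows. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{p.thr}}\label{a.thr}

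Taking $k=0$ gives $\gamma_r\le2$. Adding two zero momenta with opposite signs gives $\gamma_{r+1}\le\gamma_r$. Turning a minus into a plus increases $\Delta_\sigma$. Hence $|\Delta_\sigma|\ge\gamma_r$ on $\Sigma_r$.

At a minimum of $\Delta$, no frequency with a plus sign exceeds one with a minus sign, for otherwise we could exchange the two momenta. So at such a point
\[
\partial_a(\Delta/\sqrt a)=-\frac1{2a^{3/2}}\sum_i\frac{\sigma_i}{\omega(k_i)}<0\ .
\]
Thus the continuous function $\gamma_r/\sqrt a$ is strictly decreasing, and this defines $a_r$.

Clearly $\gamma_r\ge r+2-rM$, which is positive exactly for $a<(r+1)/r^2$. For even $r$, equality is attained with momenta $\pi$ and $0$. For odd $r$, the momenta $\pi$ and $\pi/(r+2)$ give $\gamma_r\le\sqrt{(r+2)^2+a\pi^2}-rM$, hence the upper bound on $a_r$.

Finally, $\omega(k)$ is the length of the vector $(1,2\sqrt a\,|\sin(k/2)|)$. The triangle inequality gives $\omega(k_2)+\omega(k_3)+\omega(k_4)\ge\sqrt{8+\omega(k_1)^2}$ on $\TT_4$. So $a_1=\infty$. \qed

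\subsection{Proof of Lemma \ref{l.div}}\label{a.div}

(a) We have $|\omega^2-1|_\lambda\le4|a|e^\lambda$. So $\omega-1$ and $\omega^{-1/2}-1$ have norm at most $Cc_0/r$. For small $c_0$ this gives $h\le2$ and $|\Delta_\sigma-\sum\sigma_i|_\lambda\le1$. Since $|\sum\sigma_i|\ge2$, a Neumann series gives $\Gamma_r=1$.

(b) All the symbols are analytic, so by dominated convergence it suffices to treat $\lambda=0$. By the binomial series, $\omega^{-1/2}$ and $\Omega-\omega$ have nonnegative Fourier coefficients, with sums $1$ and $\Omega-1$. In particular $h\le3$.

For bounded $r$ we use $|1/\Delta_\sigma|_0\le C\norm{1/\Delta_\sigma}_{C^m}\le C\gamma_r^{-m-1}$. Let then $r$ be large. Proposition~\ref{p.thr} gives
\[
\Omega-1\le\frac1r+\frac1{2r^2}+O(r^{-3})\le\frac1{r-3/4}\ .
\]
For $\sigma$ of length $2s+2$ we have $|\Delta_\sigma-\Omega\sum\sigma_i|_0\le(2s+2)(\Omega-1)$. A Neumann series gives $\Gamma_s\le r/(r-s-3/4)$ for $s<r$, hence $\Gamma_1\cdots\Gamma_{r-1}\le C^r$. It also gives $|1/\Delta_\sigma|_0\le1$ when $s=r$ and $|\sum\sigma_i|\ge4$.

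Only $\Delta$ remains, and it is enough to prove that
\begin{equation}\label{e.heat}
|e^{-t\Delta}|_0\le C^re^{-t\gamma_r}\qquad(t\ge0)\ ,
\end{equation}
since integration in $t$ gives $|1/\Delta|_0\le C^r/\gamma_r$. Shift the first $r$ momenta by $\pi$, and call the new variables $\kappa_1,\dots,\kappa_m$. Then $\sum\kappa_i\in r\pi+2\pi\ZZ$, and
\[
\Delta=r+2-rM+a\sum_ig_{\sigma_i}(\kappa_i)\ ,\qquad g_+=\frac{\omega-1}a\ ,\quad g_-=\frac{M-\omega(\cdot+\pi)}a\ .
\]

The functions $g_\pm$ are even and $C^2$ close to $1-\cos\kappa$. So, for small $v\ge0$, the function $g_\pm(\kappa)-v\kappa$ has a unique minimum point $\kappa_\pm$ on $[-3\pi/2,3\pi/2]$. This point is continuous in $v$ and comparable to $v$. Subtracting the minimum value, we get functions $f_\pm$ with
\[
f_\pm\ge c(\kappa-\kappa_\pm)^2\ ,\qquad|f_\pm'|\le C|\kappa-\kappa_\pm|\ .
\]
For even $r$ take $v=0$. For odd $r$ choose $v=O(1/r)$ such that $(r+2)\kappa_++r\kappa_-=\pi$. In both cases the point $\kappa_i=\kappa_{\sigma_i}$ satisfies the constraint, so the value $\Delta_*$ of $\Delta$ there is at least $\gamma_r$. On a hyperplane $\sum\kappa_i=\pi l$, with $l\ge0$ and $l-r$ even,
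\[
\Delta=\Delta_*+\pi av(l-1)+a\sum_if_{\sigma_i}(\kappa_i)\ ,\qquad v(l-1)\ge0\ .
\]
Negative $l$ are treated by reflection.

Let $\varphi$ be smooth, even and supported in $[-3\pi/2,3\pi/2]$, with $\sum_j\varphi(\kappa+2\pi j)=1$. Put $u_\pm=\varphi e^{-atf_\pm}$. Then $e^{-t\Delta}$ is a sum of $O(r)$ terms, one for each $l$. Each term is a constant, at most $e^{-t\gamma_r}$, times the periodization in $\kappa_1,\dots,\kappa_{m-1}$ of $\prod u_{\sigma_i}(\kappa_i)$, where $\kappa_m=\pi l-\sum_{i<m}\kappa_i$.

Carlson's inequality gives $\norm{\hat u_\pm}_{L^1}^2\le C\norm{u_\pm}_{L^2}\norm{u_\pm'}_{L^2}\le C$, uniformly in $t$. Let $\varphi_1$ be a smooth cutoff equal to $1$ on the support of $\varphi$. By Fourier inversion, the product is a superposition, of total mass at most $C^m$, of functions $\prod_{i<m}\varphi_1(\kappa_i)e^{is_i\kappa_i}$ with real $s_i$. The periodization of each of these has norm at most $C^m$. This proves \eqref{e.heat}. \qed

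\subsection{Proof of Lemma \ref{l.irr}}\label{a.irr}

For $j\ge3$, consider the map $(\sum\nu_i,\prod w_i)$ on $\Cu^j$. It is a submersion unless all the slopes $w_i\,d\nu_i/dw_i$ coincide. The slope is not constant on $\Cu$, so the critical set is a curve. Hence all fibres have pure dimension $j-2$.

In particular $V$ has pure dimension $m-2$, while its subset $w_1w_2=\pm1$ has dimension at most $1+(m-4)$. It is therefore enough to show that the complement $V'$ of this subset is irreducible.

On the last $m-2$ factors put $\nu=-\sum_{i\ge3}\nu_i$ and $w=\prod_{i\ge3}w_i^{-1}$. Let $U\subset\Cu^{m-2}$ be the smooth irreducible affine variety where $w\ne\pm1$. On $V'$ we have $\nu_1+\nu_2=\nu$ and $w_1w_2=w$. With $d=\nu_1-\nu_2$, the sum and the difference of the equations of the first two points are
\[
a(w_1+w_2)(1+w^{-1})=2\Omega^2-\tfrac12(\nu^2+d^2)\ ,\qquad a(w_1-w_2)(1-w^{-1})=-\nu d\ .
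\]
They determine $w_1$ and $w_2$. The condition $w_1w_2=w$ becomes $d^4+2p_1d^2+p_0=0$, where
\[
p_1=\nu^2-4\Omega^2-2\nu^2\frac{(w+1)^2}{(w-1)^2}\ ,\qquad p_0=(\nu^2-4\Omega^2)^2-16a^2\frac{(w+1)^2}w\ .
\]
So $V'$ is isomorphic to the zero set of this monic quartic in $U\times\CC$. We must show that the quartic is irreducible over the function field of $U$.

At $(\nu,w)=(2\omega(k),e^{2ik})$, with $0<k<\pi/2$, one has $\nu^2-4\Omega^2=-8a\cos k$. Therefore
\[
p_0=0\ ,\qquad\partial_\nu p_0\ne0\ ,\qquad p_1=8\cos k\,\Bigl(\frac{\omega(k)^2\cos k}{\sin^2k}-a\Bigr)\ .
\]
The last bracket changes sign, so we can choose $k$ with $p_1=0$. Let $\mathsf u\in U$ consist of two copies of $(-\omega(k),e^{-ik})$ and of $(m-4)/2\ge1$ pairs $(1,1),(-1,1)$. The slope is nonzero at the first two points and zero at the others, so $(\nu,w)$ is a submersion at $\mathsf u$. Thus $p_0(\mathsf u)=p_1(\mathsf u)=0$, and the differential of $p_0$ at $\mathsf u$ is not zero.

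Suppose that the quartic had two nonconstant monic factors. Their coefficients would be regular on $U$, because $U$ is normal. At $\mathsf u$ both factors would reduce to powers of $d$. Then $p_0$, the product of their constant terms, would vanish to second order at $\mathsf u$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ADHH} D.~Abanin, W.~De~Roeck, W.~W.~Ho, F.~Huveneers, \emph{A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems}, Comm. Math. Phys. 354 (2017).

\bibitem{BG} D.~Bambusi, A.~Giorgilli, \emph{Exponential stability of states close to resonance in infinite-dimensional Hamiltonian systems}, J. Stat. Phys. 71 (1993).

\bibitem{BGG} G.~Benettin, L.~Galgani, A.~Giorgilli, \emph{Realization of holonomic constraints and freezing of high frequency degrees of freedom in the light of classical perturbation theory. II}, Comm. Math. Phys. 121 (1989).

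\bibitem{Br} L.~S.~Brown, \emph{Summing tree graphs at threshold}, Phys. Rev. D 46 (1992).

\bibitem{BZ} L.~S.~Brown, C.~Zhai, \emph{$2\to n$ threshold production at tree level}, arXiv:hep-ph/9212252.

\bibitem{CM} A.~Carati, A.~M.~Maiocchi, \emph{Exponentially long stability times for a nonlinear lattice in the thermodynamic limit}, arXiv:1011.5846.

\bibitem{Gal} M.~Gallone, \emph{On exponentially long prethermalization timescales in isolated quantum systems}, arXiv:2604.13781.

\bibitem{Gio} A.~Giorgilli, \emph{Notes on exponential stability of Hamiltonian systems}, in: Dynamical Systems, Part I, Scuola Normale Superiore, Pisa, 2003.

\bibitem{GPP} A.~Giorgilli, S.~Paleari, T.~Penati, \emph{An extensive adiabatic invariant for the Klein-Gordon model in the thermodynamic limit}, arXiv:1310.2105.

\bibitem{HL} F.~Huveneers, J.~Lukkarinen, \emph{Pre-thermalization in a classical phonon field: slow relaxation of the number of phonons}, arXiv:2002.10868.

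\bibitem{Lev} B.~Ya.~Levin, \emph{Distribution of zeros of entire functions}, Amer. Math. Soc., 1980.

\bibitem{LRT} M.~V.~Libanov, V.~A.~Rubakov, S.~V.~Troitsky, \emph{Zeros of tree amplitudes at rest and symmetries of mechanical systems}, arXiv:hep-ph/9308278.

\bibitem{PP} S.~Paleari, T.~Penati, \emph{An extensive resonant normal form for an arbitrary large Klein-Gordon model}, arXiv:1404.2730.

\bibitem{PPP} D.~E.~Pelinovsky, T.~Penati, S.~Paleari, \emph{Existence and stability of Klein-Gordon breathers in the small-amplitude limit}, arXiv:1905.11647.

\end{thebibliography}

\end{document}
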